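# Complete Two-Loop Sfermion Threshold Corrections to the Higgs Sector of the Minimal Supersymmetric Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

When the squarks and sleptons of the minimal supersymmetric model (MSSM) are heavy, the Higgs self-couplings obey renormalization group equations with boundary conditions at the sfermion mass scale. We compute these boundary conditions at two loops, keeping every power of the three gauge couplings and the top-quark Yukawa coupling. Both Higgs doublets, the gauginos and the higgsinos are taken to be light. The result is given in closed form for arbitrary sfermion masses and is evaluated explicitly for a common mass. We also obtain the two-loop $\overline{\rm MS}$ form of the supersymmetric relations between quartic and gauge couplings, and the complete two-loop boundary condition of split supersymmetry at large $\tan\beta$. For representative couplings, the electroweak terms exceed the sum of the previously known two-loop terms.

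## 1. Introduction

Supersymmetry fixes the quartic couplings of the MSSM Higgs potential in terms of the gauge couplings. If some superpartners are heavy, these relations hold only near their mass scale. Haber and Hempfling [1] used them as boundary conditions for the renormalization group equations (RGEs) of a two-Higgs-doublet model. In this way they summed the leading logarithms and included the one-loop squark threshold corrections.

The boundary conditions have been refined considerably since then (for a review, see ref. [2]). For a low-energy theory with two doublets they are known at one loop [3,4]. At two loops, the terms of order $h_t^4g_s^2$ and $h_t^6$ are known [4,5]. More has been done for a low-energy theory with one doublet. There, the two-loop terms are known for vanishing electroweak gauge couplings [6–8], as are all two-loop terms that contain $g_s$ [9] and the leading three-loop QCD term [10].

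We know of no published two-loop boundary condition, in either theory, that includes the exchange of electroweak gauge bosons and gauginos. The full two-loop effective potential is available [11], but it does not suffice. One also needs the Higgs kinetic term, the gauge couplings, and the conversion of the quartic couplings from dimensional reduction to the $\overline{\rm MS}$ scheme, all at two loops. That conversion was given at one loop in ref. [12]. Its two-loop extension in ref. [13] covers gauge, gaugino and mass parameters of supersymmetric QCD.

In this paper we supply all of these ingredients for the sfermion threshold. We assume that $\mu$, the gaugino masses and the $A$-parameters are small compared with the sfermion masses, as in split supersymmetry [14]. We neglect generation mixing and all Yukawa couplings except $h_t$. Within this framework no two-loop term is omitted.

Section 2 describes the low-energy theory. The sfermion graphs are computed in section 3, and the change of scheme in section 4. The boundary conditions are assembled in section 5 and extended to a heavy second doublet in section 6. Section 7 contains checks, and section 8 our conclusions. The integrals, the gauge coupling threshold and the group theory are given in three appendices.

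## 2. The Two-Higgs-Doublet Model below the Sfermion Threshold

With $\Phi_2=H_u$ and $\Phi_1=i\tau_2H_d^*$, the quartic potential is

$$\mathcal V=\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2 .\tag{2.1}$$

The couplings $\lambda_{5,6,7}$ are forbidden by the Peccei–Quinn symmetry that holds for $\mu=0$. We abbreviate

$$G=g^2,\quad P=g'^2,\quad S=g_s^2,\quad y=h_t^2,\quad \kappa=1/16\pi^2,\quad \zeta=\pi^2/6 .$$

Let $\phi=(H_u,H_d)$ have gauge generators $t^A$, and let the matter fields $f$ have generators $T^A$. Generators and structure constants include the gauge couplings. The Casimir operators are $C=T^AT^A$ and $C_H=t^At^A=(3G+P)/4$. The adjoint Casimir $C_G$ equals $2G$ for SU(2) and zero for U(1).

The superpotential is $\frac12Y^i_{ab}\phi_if_af_b$. At tree level,

$$\mathcal V_0=\tfrac12D^AD^A,\qquad D^A=\phi^\dagger t^A\phi .\tag{2.2}$$

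In a Higgs background the matter fermions have mass matrix $m=Y^i\phi_i$, and the sfermions have squared mass $\tilde m^2+\Delta$, where

$$\Delta=D^AT^A+R,\qquad R=m^\dagger m .\tag{2.3}$$

The squared-mass matrices of the vectors, gauginos and higgsinos are

$$V^{AB}=\phi^\dagger\{t^A,t^B\}\phi,\qquad N^{AB}=2\phi^\dagger t^Bt^A\phi,\qquad K=2\,t^A\phi\,\phi^\dagger t^A .\tag{2.4}$$

Subscripts $r,s$ denote derivatives with respect to the real, canonically normalized components of $\phi$. The Higgs squared-mass matrix is then $\mathcal V''_{rs}=\partial_r\partial_s\mathcal V_0$.

We define $L=\ln(\tilde m^2/Q^2)$, where $Q$ is the matching scale. This matrix commutes with $T^A$ and $\Delta$. The Higgs mass parameters are tuned to be small after threshold corrections. Their tree-level values are therefore of one-loop order and do not enter below.

## 3. Two-Loop Corrections due to Sfermion Exchange

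We first match the MSSM onto the low-energy theory with both renormalized in the $\overline{\rm MS}$ scheme, in $d=4-2\epsilon$ Euclidean dimensions.

The threshold correction is the hard part of the graphs that contain a sfermion. It is obtained by expanding the integrands in the background fields and external momenta [15]. Ultraviolet subdivergences are removed by MSSM counterterms, and infrared ones by counterterms of the low-energy theory. Both subtractions can be made graph by graph [16], as is done in Appendix A.

At one loop the potential receives $\frac12\kappa\,{\rm tr}\,L\Delta^2$, and the Higgs kinetic term is not corrected.

At two loops we use the Landau gauge. There are no sfermion backgrounds or trilinear soft terms, so five sunset graphs contain a sfermion. With $\mathcal G(p)=(p^2+\tilde m^2+\Delta)^{-1}$, they are [11]

$$\begin{aligned}
\mathcal V_A&=-\tfrac12\int 4p_T^2\,[(k^2+V)^{-1}]^{AB}\,{\rm tr}\,T^A\mathcal G(p)T^B\mathcal G(q),\\
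\mathcal V_H&=-\tfrac12\int[(k^2+\mathcal V'')^{-1}]_{rs}\,{\rm tr}\,\Delta_r\mathcal G(p)\Delta_s\mathcal G(q),\\
\mathcal V_\lambda&=4\int k\!\cdot\!q\,[(k^2+N)^{-1}]^{AB}\,{\rm tr}\,T^A(q^2+R)^{-1}T^B\mathcal G(p),\\
\mathcal V_{\tilde H}&=2\int k\!\cdot\!q\,[(k^2+K)^{-1}]_{ij}\,{\rm tr}\,Y^{j\dagger}(q^2+R^T)^{-1}Y^i\mathcal G(p),\\
\mathcal V_{\rm mix}&=8\,{\rm Re}\int[(k^2+K)^{-1}t^A\phi]_i\,{\rm tr}\,T^A(q^2+R)^{-1}m^\dagger Y^i\mathcal G(p).
\end{aligned}\tag{3.1}$$

Here $p=k+q$, and $p_T$ is the part of $p$ transverse to $k$. The graphs describe the exchange of a vector, a Higgs boson, a gaugino, a higgsino, and a gaugino that turns into a higgsino.

Expanding to fourth order in $\phi$ gives

$$\begin{aligned}
\mathcal V_A&=-B^v_{311}t_1-\tfrac12B^v_{221}t_2-B^v_{212}t_3-\tfrac12B^v_{113}t_4,\\
\mathcal V_H&=B_{211}t_5+\tfrac12B_{112}t_6,\\
\mathcal V_\lambda&=4[\hat F_{311}t_1+\hat F_{131}(t_7+t_8)+\hat F_{221}(t_9+t_{10})+\hat F_{122}t_{11}],\\
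\mathcal V_{\tilde H}&=2[\hat F_{311}t_{12}+\hat F_{131}(t_{13}+t_{14})+\hat F_{221}(t_{15}+t_{16})+\hat F_{122}t_{17}],\\
\mathcal V_{\rm mix}&=-8[F_{211}t_{18}+F_{121}(t_{19}+t_{20})].
\end{aligned}\tag{3.2}$$

The traces, all of which are real, are

$$\begin{array}{ll}
t_1={\rm tr}\,C\Delta^2 & t_2={\rm tr}\,T^A\Delta T^A\Delta\\
t_3=V^{AB}{\rm tr}\,T^AT^B\Delta & t_4=(V^2)^{AB}{\rm tr}\,T^AT^B\\
t_5={\rm tr}\,\Delta_r\Delta_r\Delta & t_6=\mathcal V''_{rs}\,{\rm tr}\,\Delta_r\Delta_s\\
t_7={\rm tr}\,CR^2 & t_8=(N^2)^{AB}{\rm tr}\,T^AT^B\\
t_9={\rm tr}\,T^ART^A\Delta & t_{10}=N^{AB}{\rm tr}\,T^AT^B\Delta\\
t_{11}=N^{AB}{\rm tr}\,T^ART^B & t_{12}={\rm tr}\,Y^{i\dagger}Y^i\Delta^2\\
t_{13}={\rm tr}\,Y^{i\dagger}(R^T)^2Y^i & t_{14}=(K^2)_{ij}\,{\rm tr}\,Y^{j\dagger}Y^i\\
t_{15}={\rm tr}\,Y^{i\dagger}R^TY^i\Delta & t_{16}=K_{ij}\,{\rm tr}\,Y^{j\dagger}Y^i\Delta\\
t_{17}=K_{ij}\,{\rm tr}\,Y^{j\dagger}R^TY^i & t_{18}=(t^A\phi)_i\,{\rm tr}\,\Delta T^Am^\dagger Y^i\\
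t_{19}=(t^A\phi)_i\,{\rm tr}\,T^ARm^\dagger Y^i\quad & t_{20}=(Kt^A\phi)_i\,{\rm tr}\,T^Am^\dagger Y^i .
\end{array}\tag{3.3}$$

The subtracted integrals are the polynomials in $L$ listed in Table 3. For unequal sfermion masses, each polynomial is to be inserted at the start of the trace that it multiplies.

The remaining graphs are figure-eights. Those with one light loop factorize and are reproduced exactly by the low-energy theory. Those with two sfermion loops give the quartic part of

$$\mathcal V_8=\tfrac12({\rm tr}\,T^AJ)^2+\tfrac12{\rm tr}\,T^AJT^AJ+\tfrac12{\rm tr}\,Y^{i\dagger}J^TY^iJ,\tag{3.4}$$

where $J=\tilde m^2(L-1)+L\Delta+\Delta^2/2\tilde m^2$. We denote the sum of eqs. (3.2) and (3.4) by $\mathcal V_{\rm sf}$.

Next consider the Higgs kinetic term, $(1+\kappa^2Z_u)|DH_u|^2+(1+\kappa^2Z_d)|DH_d|^2$. We route the external momentum $\ell$ through the light lines and average over its direction. There are four types of graph.

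1. In the scalar sunset, $(k+\ell)^{-2}$ contributes $(4/d-1)\ell^2/k^4$.
2. The sfermion vacuum polarization $\pi(k^2)$ is inserted in the vector line of the one-loop self-energy. The vertices give $4(1-1/d)\ell^2$, and $\int\pi/k^4$ reduces to $-B^v_{113}/(d-1)$.
3. A sfermion self-energy is inserted in a fermion loop. The factor $k\cdot(k+\ell)/(k+\ell)^2$ contributes $-(1-2/d)\ell^2/k^2$.
4. In $\mathcal V_{\rm mix}$, the factor $1/k^2q^2$ becomes a trace over fermion propagators of momenta $k$, $k+\ell$, $q-\ell$ and $q$. Its $\ell^2$ coefficient is $-[(1-2/d)(k^2+q^2)+k\cdot q]/k^4q^4$.

The corresponding integrals are

$$\begin{aligned}
E_1&=(4/d-1)B_{112},& E_2&=(4/d)B^v_{113},\\
E_3&=2(1-2/d)\hat F_{131},& E_4&=-2(1-2/d)F_{121}-\hat F_{122},
\end{aligned}\tag{3.5}$$

and we obtain

$$\begin{aligned}
\phi^\dagger Z\phi={}&-\tfrac12E_1\,{\rm tr}\,\Delta_r\Delta_r-\tfrac12E_2V^{AB}{\rm tr}\,T^AT^B+8E_4(t^A\phi)_i\,{\rm tr}\,T^Am^\dagger Y^i\\
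&+E_3\big[2\,{\rm tr}\,CR+2N^{AB}{\rm tr}\,T^AT^B+{\rm tr}\,Y^{i\dagger}R^TY^i+K_{ij}{\rm tr}\,Y^{j\dagger}Y^i\big].
\end{aligned}\tag{3.6}$$

Finally, each electroweak gauge coupling satisfies $g^2_{\rm low}=g^2/Z_B$. For a generator $T$ of the group in question, Appendix B gives

$$\begin{aligned}
Z_B=1&-\tfrac13\kappa\,{\rm tr}\,T^2L+\kappa^2\,{\rm tr}\,T^2\Big[-C\big(\tfrac32+\tfrac53L\big)+C_G\big(\tfrac43L-\tfrac{11}9\big)-\frac{\delta\tilde m^2}{3\tilde m^2}\Big]\\
&+\kappa^2\sum|Y|^2\big[e_s^2\big(\tfrac23L-\tfrac1{12}\big)+e_1e_2\big(\tfrac12-2L\big)\big].
\end{aligned}\tag{3.7}$$

The last sum runs over the higgsino vertices. Here $e_s$ is the $T$ charge of the scalar, and $e_{1,2}$ are those of the fermions, all incoming. The tadpole mass shift is

$$\delta\tilde m^2=CJ_0+T^A{\rm tr}\,T^AJ_0+Y^{i\dagger}J_0^TY^i,\qquad J_0=\tilde m^2(L-1).$$

## 4. The Supersymmetric Relations in the $\overline{\rm MS}$ Scheme

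Eq. (2.2) holds for the couplings $\hat c$ of dimensional reduction. As in refs. [5–11], we adopt that scheme as the supersymmetric definition of the MSSM parameters, with an anticommuting $\gamma_5$. Scalar masses are defined in the $\overline{\rm DR}'$ scheme, and agree with the $\overline{\rm MS}$ masses at one loop [17].

We relate the two schemes through their $\beta$-functions, following the idea of ref. [18]. Consider the theory with $n$ additional adjoint scalars (the $\epsilon$-scalars), minimally subtracted at fixed $n$. Its quartic and squared couplings obey

$$\frac{dc}{d\ln Q^2}=-\epsilon c+\beta_0+n\beta_1+O(n^2).\tag{4.1}$$

At $n=0$ the physical couplings are those of the $\overline{\rm MS}$ scheme. Dimensional reduction corresponds to $n=2\epsilon$, with couplings $\hat c=c+u^{(1)}+u^{(2)}$ chosen so that $-\epsilon\hat c$ is the only $\epsilon$-dependent term in their RGE. Superscripts denote the loop order.

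Comparing terms linear in $\epsilon$ gives $u^{(1)}=2\beta_1^{(1)}$ and $2u^{(2)}=2\beta_1^{(2)}+2\beta_1^{(1)}\!\cdot\partial u^{(1)}$. The $n^2$ terms change $u^{(2)}$ only at order $\epsilon$. Inverting, we have

$$c=\hat c-2\beta_1^{(1)}-\beta_1^{(2)}+2\beta_1^{(1)}\!\cdot\partial\beta_1^{(1)},\tag{4.2}$$

with the right-hand side evaluated at $\hat c$.

The one-loop terms follow from the $\epsilon$-scalar mass matrix $V$ and the quartic self-coupling of the $\epsilon$-scalars. Omitting factors of $\kappa$,

$$\beta_1^{(1)}[\mathcal V]=\tfrac14{\rm tr}\,V^2,\qquad \beta_1^{(1)}[V^{DE}]=f^{ADB}f^{AEC}V^{BC},\qquad \beta_1^{(1)}[g^2]=\tfrac16C_Gg^2 .\tag{4.3}$$

For the potential, the last term of eq. (4.2) is therefore $\mathcal F\equiv f^{ABC}f^{AED}V^{BE}V^{CD}$.

The two-loop term requires no new integrals. If the $\epsilon$-scalars are given a mass, the poles of their hard graphs must cancel the difference between the counterterms of the theories with and without them. Thus $\beta_1^{(2)}$ is $-2$ times the simple pole per $\epsilon$-scalar, which we read from the last column of Table 3. Subtracted figure-eights have no simple pole.

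The bosonic graphs are $\frac12(\mathcal V_A+\mathcal V_H)$, with $\Delta\to V$ and adjoint generators. For the fermionic graphs, let $\mathcal M$ be the mass matrix of all Weyl fermions, let $\mathcal R=\mathcal M^\dagger\mathcal M$, and let ${\rm tr}_F$ run over all of them. Exchange of one $\epsilon$-scalar gives

$$\begin{aligned}
&\hat F_{311}(V^2)^{AB}{\rm tr}_FT^AT^B+2\hat F_{131}f_1+\hat F_{122}f_2\\
&\qquad+2\hat F_{221}V^{AB}{\rm tr}_FT^AT^B\mathcal R-F_{211}f_3-2F_{121}f_4,
\end{aligned}\tag{4.4}$$

where

$$\begin{aligned}
f_1&={\rm tr}_FC\mathcal R^2,& f_2&={\rm tr}_FT^A\mathcal RT^A\mathcal R,\\
f_3&=V^{AB}{\rm tr}_F(T^A)^T\mathcal MT^B\mathcal M^\dagger,& f_4&={\rm tr}_F(T^A)^T\mathcal M\mathcal RT^A\mathcal M^\dagger .
\end{aligned}$$

Gauge invariance implies $C_H\mathcal M=\mathcal MC+C^T\mathcal M+2(T^A)^T\mathcal MT^A$. Hence $f_4=\frac12C_H{\rm tr}_F\mathcal R^2-f_1$, and the pole of the potential is

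$$\begin{aligned}
p_{\mathcal V}={}&\tfrac1{24}{\rm tr}\,C_GV^2-2\mathcal F+\tfrac14{\rm tr}\,V_rV_rV+\tfrac18\mathcal V''_{rs}{\rm tr}\,V_rV_s\\
&+\tfrac14(V^2)^{AB}{\rm tr}_FT^AT^B+\tfrac12(f_1-f_2-f_3)-\tfrac12C_H{\rm tr}_F\mathcal R^2 .
\end{aligned}\tag{4.5}$$

The kinetic graphs are the bosonic terms of eq. (3.6), with the same replacements, plus $E_3{\rm tr}_FC\mathcal R+E_4{\rm tr}_F(T^A)^T\mathcal MT^A\mathcal M^\dagger$. Their pole is

$$\phi^\dagger p\,\phi=\tfrac1{16}{\rm tr}\,V_rV_r+\tfrac{11}{48}{\rm tr}\,C_GV-\tfrac18{\rm tr}_F(C+C_H)\mathcal R .\tag{4.6}$$

Let $\partial_u$ and $\partial_d$ count the powers of $H_u^\dagger$ and $H_d^\dagger$. Eq. (4.2) now yields

$$\begin{aligned}
\mathcal V_{\overline{\rm MS}}&=\mathcal V_0-\tfrac12\kappa\,{\rm tr}\,V^2+\kappa^2\mathcal V_{\rm conv},\\
\mathcal V_{\rm conv}&=\mathcal F+2p_{\mathcal V}-2(p_u\partial_u+p_d\partial_d)\mathcal V_0 .
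\end{aligned}\tag{4.7}$$

The poles found in Appendix B give $\beta_1^{(2)}[g^2]=g^2(\frac73C_G^2-{\rm tr}_FT^2C)$, so that

$$g^2_{\overline{\rm MS}}=\hat g^2\big[1-\tfrac13\kappa C_G+\kappa^2\big({\rm tr}_FT^2C-\tfrac{20}9C_G^2\big)\big].\tag{4.8}$$

Eqs. (4.7) and (4.8) do not depend on any mass. They therefore hold for every superpartner spectrum.

## 5. The Two-Loop Boundary Conditions

The one-loop term of eq. (4.7), applied with sfermion backgrounds, also shifts $\Delta$ by $-2\kappa V^{AB}T^AT^B$. Including this shift and rescaling the Higgs fields, we arrive at our main result:

$$\boxed{\begin{aligned}
\mathcal V={}&\mathcal V_0+\tfrac12\kappa\big({\rm tr}\,L\Delta^2-{\rm tr}\,V^2\big)\\
&+\kappa^2\big[\mathcal V_{\rm sf}+\mathcal V_{\rm conv}-2V^{AB}{\rm tr}\,LT^AT^B\Delta-(Z_u\partial_u+Z_d\partial_d)\mathcal V_0\big].
\end{aligned}}\tag{5.1}$$

The left-hand side is the low-energy $\overline{\rm MS}$ potential. The right-hand side is written in the dimensional-reduction couplings of the MSSM. Eq. (5.1) holds for arbitrary sfermion masses, and eqs. (3.7) and (4.8) relate its gauge couplings to the low-energy ones.

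We now take all sfermions to have the running mass $M$, and set $Q=M$. Then

$$\begin{aligned}
\mathcal V_{\rm sf}={}&-\tfrac12t_0+(2\zeta-\tfrac72)t_1+\tfrac52t_2+\tfrac{11}2t_3-\tfrac{47}{36}t_4+\tfrac12t_5-\tfrac34t_6\\
&+(2\zeta-\tfrac12)(t_7+t_8)-4\zeta(t_9+t_{10})-2t_{11}+(\zeta-\tfrac12)t_{12}\\
&+(\zeta-\tfrac14)(t_{13}+t_{14})-2\zeta(t_{15}+t_{16})-t_{17}\\
&-(4+8\zeta)t_{18}-(4-8\zeta)(t_{19}+t_{20}),
\end{aligned}\tag{5.2}$$

where $t_0={\rm tr}\,T^A\,{\rm tr}\,T^A\Delta^2$ vanishes for complete generations. The kinetic terms are

$$\begin{aligned}
Z_d&=\tfrac12(9G^2+5P^2)(2\zeta-\tfrac{109}{36}),\\
Z_u-Z_d&=y\big[(\tfrac92\zeta-\tfrac{45}{16})y+(8\zeta-3)S+(\tfrac{153}{32}-\tfrac{45}4\zeta)G+(\tfrac{43}{32}-\tfrac{37}{12}\zeta)P\big].
\end{aligned}\tag{5.3}$$

For the rest of this section, $G$ and $P$ denote the low-energy $\overline{\rm MS}$ couplings. The MSSM couplings are

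$$\begin{aligned}
\hat G&=G\big[1+\tfrac23\kappa G-\kappa^2G\big(13S+\tfrac{349}{18}G+\tfrac43P+\tfrac38y\big)\big],\\
\hat P&=P\big[1-\kappa^2P\big(\tfrac{143}9S+4G+\tfrac{631}{54}P+\tfrac1{24}y\big)\big].
\end{aligned}\tag{5.4}$$

Inserting these relations and the traces of Appendix C into eq. (5.1), we find

$$\begin{aligned}
\lambda_{1,2}(M)&=\tfrac14(G+P)-\tfrac1{12}\kappa(7G^2+6GP+3P^2)+\kappa^2\lambda^{(2)}_{1,2},\\
\lambda_3(M)&=\tfrac14(G-P)-\tfrac1{12}\kappa(7G^2-6GP+3P^2)+\kappa^2\lambda_3^{(2)},\\
\lambda_4(M)&=-\tfrac12G-\tfrac13\kappa\,G(G+3P)+\kappa^2\lambda_4^{(2)} .
\end{aligned}\tag{5.5}$$

**Table 1.** Coefficients of the two-loop terms in eq. (5.5).

| | $\lambda_1^{(2)}$ | $\lambda_2^{(2)}$ | $\lambda_3^{(2)}$ | $\lambda_4^{(2)}$ |
|---|---|---|---|---|
| $y^3$ | 0 | $\frac32+12\zeta$ | 0 | 0 |
| $Sy^2$ | 0 | $-24$ | 0 | 0 |
| $SGy$ | 0 | $\frac{13}2-4\zeta$ | $\frac{13}4-2\zeta$ | $-\frac{13}2+4\zeta$ |
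| $SPy$ | 0 | $\frac{13}2-4\zeta$ | $-\frac{13}4+2\zeta$ | 0 |
| $SG^2$ | $-\frac{25}4+6\zeta$ | $-\frac{25}4+6\zeta$ | $-\frac{25}4+6\zeta$ | $\frac{25}2-12\zeta$ |
| $SP^2$ | $-\frac{275}{36}+\frac{22}3\zeta$ | $-\frac{275}{36}+\frac{22}3\zeta$ | $\frac{275}{36}-\frac{22}3\zeta$ | 0 |
| $Gy^2$ | 0 | $-\frac{915}{32}-\frac{165}4\zeta$ | $-\frac{27}{64}-\frac{21}8\zeta$ | $\frac{27}{32}+\frac{21}4\zeta$ |
| $Py^2$ | 0 | $-\frac{515}{32}-\frac{77}4\zeta$ | $\frac{91}{64}+\frac{29}8\zeta$ | 0 |
| $G^2y$ | $-\frac{15}{32}+\frac34\zeta$ | $\frac{2103}{64}-\frac{129}8\zeta$ | $\frac{2073}{128}-\frac{123}{16}\zeta$ | $-\frac{633}{64}-\frac{21}8\zeta$ |
| $GPy$ | 0 | $\frac{383}{48}+\frac{79}6\zeta$ | $-\frac{545}{192}-\frac{61}{24}\zeta$ | $\frac{739}{192}-\frac{193}{24}\zeta$ |
| $P^2y$ | $-\frac{23}{32}+\frac{17}{12}\zeta$ | $\frac{721}{64}-\frac{79}8\zeta$ | $\frac{2135}{384}-\frac{71}{16}\zeta$ | 0 |
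| $G^3$ | $-\frac{19487}{576}+18\zeta$ | $-\frac{19487}{576}+18\zeta$ | $-\frac{19487}{576}+18\zeta$ | $\frac{5591}{288}$ |
| $G^2P$ | $-\frac{225}{64}+2\zeta$ | $-\frac{225}{64}+2\zeta$ | $\frac{487}{192}-\zeta$ | $-\frac{557}{48}+11\zeta$ |
| $GP^2$ | $-\frac{5009}{576}+9\zeta$ | $-\frac{5009}{576}+9\zeta$ | $\frac{859}{64}-14\zeta$ | $-\frac{753}{32}+25\zeta$ |
| $P^3$ | $-\frac{23285}{1728}+\frac{115}9\zeta$ | $-\frac{23285}{1728}+\frac{115}9\zeta$ | $-\frac{10939}{1728}+\frac{65}9\zeta$ | 0 |

The first two rows belong to the known class with vanishing electroweak couplings [5–8]. The next four were computed in ref. [9] for the combination that forms the one-doublet coupling. That combination does not separate $\lambda_3$ from $\lambda_4$, which controls the splitting $m_{H^\pm}^2-m_{A}^2=-\frac12\lambda_4v^2$. The last nine rows complete the two-loop result.

To see the size of these terms, substitute $G=0.40$, $P=0.13$, $S=1.0$ and $y=0.60$. The three groups of rows contribute $-4.1$, $+0.6$ and $-14.9$ to $\lambda_2^{(2)}$. The last group shifts $\lambda_2$ by $-6\times10^{-4}$. At large $\tan\beta$, where $m_h^2\simeq\lambda_2v^2$ with $v=246$ GeV, this corresponds to about $-0.14$ GeV in $m_h$. This estimate ignores the evolution of the shift below $M$.

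## 6. The Large $m_A$ Limit

Suppose that the scalar doublet $H_d$ also has mass $M$, and that $\tan\beta$ is large. The low-energy theory is then split supersymmetry, with potential $\frac12\lambda|H_u|^4$.

For vanishing $H_d$ background and $\mu=0$, the $H_d$ multiplet has exactly the couplings of a lepton doublet. We may therefore add it to the heavy fields of section 3. In units of $|H_u|^4$, its nonzero traces are

$$\begin{aligned}
&t_1=\tfrac18C_H(G^2+P^2),\qquad t_2=t_1-\tfrac18G^3,\qquad t_3=t_5=-\tfrac1{16}P(5G^2+P^2),\\
&t_4=\tfrac18(3G^3+G^2P+GP^2+P^3),\qquad t_8=t_4+\tfrac14G^3,\qquad t_{10}=t_3+\tfrac18G^3,\\
&t_6=t_4+\tfrac1{16}(-G^3+3G^2P+GP^2+P^3).
\end{aligned}$$

The hypercharge trace of the heavy fields no longer vanishes, and

$$t_0=P\big[\tfrac1{16}(G^2+P^2)+\tfrac32y^2+\tfrac14Gy-\tfrac{17}{12}Py\big].$$

In addition, $Z_u$ increases by $\frac18(3G^2+P^2)(2\zeta-\frac{109}{36})$. The two-loop terms of $Z_B$ change by $-G(\frac{239}{144}G+\frac1{16}P)$ for SU(2) and by $-\frac1{16}P(7G+P)$ for U(1).

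Up to corrections of order $\cot^2\beta$, the result is

$$\begin{aligned}
\lambda(M)=\lambda_2(M)+\kappa^2\Big[&(\tfrac32\zeta-\tfrac{787}{288})G^3+(\tfrac{11}4\zeta-\tfrac{611}{144})G^2P+(\tfrac34\zeta-\tfrac{121}{144})GP^2\\
&+(\zeta-\tfrac{413}{288})P^3-\tfrac32Py^2-\tfrac14GPy+\tfrac{17}{12}P^2y\Big].
\end{aligned}\tag{6.1}$$

Here $\lambda_2(M)$ stands for the expression in eq. (5.5), evaluated with the gauge couplings of split supersymmetry.

## 7. Comparison with Known Results

The poles of our graphs are constrained by supersymmetry. Consider the terms containing $y$ in the two-loop $\beta$-function of $\frac12\lambda_2$ in the full theory. They consist of three parts.

1. The light fields give the Standard Model result [19], evaluated at the tree-level quartic coupling.
2. The sfermions give $-2$ times the poles of eqs. (3.2) and (3.6), the latter entering through the field rescaling.
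3. The one-loop $\beta$-function must be evaluated with the one-loop scheme shifts. These are the shifts of $\mathcal V$ and $\Delta$ given above, together with $\delta h_t/h_t=\kappa[\frac12(C_Q+C_U)-C_H]$ [12].

The sum must equal the derivative of $(G+P)/8$. The relevant two-loop terms in the MSSM gauge $\beta$-functions are $-6yG^2$ and $-\frac{26}3yP^2$. Table 2 shows that the condition is met.

**Table 2.** Two-loop terms in $d(\frac12\lambda_2)/d\ln Q^2$.

| | $y^3$ | $Sy^2$ | $Gy^2$ | $Py^2$ | $S(G+P)y$ | $G^2y$ | $GPy$ | $P^2y$ |
|---|---|---|---|---|---|---|---|---|
| light | 15 | $-16$ | $-\frac3{16}$ | $-\frac{73}{48}$ | 5 | $-\frac{27}{32}$ | $\frac{127}{24}$ | $-\frac{251}{96}$ |
| sfermion | $-15$ | 32 | $-\frac{69}{16}$ | $\frac{65}{48}$ | $-7$ | $\frac{165}{32}$ | $-\frac{89}{24}$ | $\frac{119}{32}$ |
| scheme | 0 | $-16$ | $\frac92$ | $\frac16$ | 2 | $-\frac{81}{16}$ | $-\frac{19}{12}$ | $-\frac{35}{16}$ |
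| sum | 0 | 0 | 0 | 0 | 0 | $-\frac34$ | 0 | $-\frac{13}{12}$ |

The same test is passed, for all four $\lambda_i$, by the terms that involve matter multiplets but not $y$.

Several finite parts can be compared with the literature.

- **Top–QCD term.** In terms of the low-energy Yukawa coupling, eq. (5.1) contributes $-8Sy^2(3-4L+6L^2)$ to $\lambda_2^{(2)}$. Converting to the stop pole mass, $M^2(1+\frac83\kappa S)$, reproduces eq. (4) of ref. [7] for vanishing stop mixing.
- **Gauge couplings.** The QCD part of eq. (3.7) is $-2\,{\rm tr}\,T^2C(\frac7{12}+L)$. This and eq. (4.8) agree with eqs. (23) and (24) of ref. [9] for a massless gluino. For supersymmetric QCD, eq. (4.8) is the known relation [13].
- **Kinetic term.** Repeating the calculation of $E_3$ with a gluino of mass $M$ gives $4Sy(\frac{13}4+3L+L^2)$, as in eq. (14) of ref. [9]. The QCD part of eq. (4.6) reproduces eq. (21) of that paper.
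- **Scheme conversion.** The combination $\mathcal F+2p_{\mathcal V}$ agrees term by term with the shift required to equate the $\overline{\rm MS}$ and $\overline{\rm DR}'$ potentials of ref. [11].

## 8. Conclusions

We have obtained the complete two-loop boundary conditions for the MSSM Higgs self-couplings at the sfermion threshold, including the electroweak interactions. They are given by eq. (5.1) for arbitrary sfermion masses, by Table 1 for a common mass, and by eq. (6.1) for split supersymmetry at large $\tan\beta$. For the couplings chosen in section 5, the electroweak terms dominate the two-loop correction to $\lambda_2$.

We have not computed the dependence of these terms on $\mu$, the gaugino masses or squark mixing. A full next-to-next-to-leading logarithmic prediction of the Higgs masses also needs the two-loop thresholds of the Yukawa and gaugino couplings, and the two-loop effects of the light gauginos and higgsinos. The scheme conversion of section 4 applies without change when these particles are heavy.

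## Appendix A. Two-Loop Integrals

We set $\tilde m^2=1$, drop the factors of $\kappa$, and divide each loop by $\Gamma(1+\epsilon)$. This normalization is equivalent to $\overline{\rm MS}$. With $p=k+q$, define

$$B_{abc}=\int\frac1{(p^2+1)^a(q^2+1)^b(k^2)^c},\qquad F_{abc}=\int\frac1{(p^2+1)^a(k^2)^b(q^2)^c}.$$

The integral $B^v$ has an extra numerator $4p_T^2$, and $\hat F$ has an extra numerator $k\cdot q$. With $\nu=d/2$ and $w=a+b+c-d$, Feynman parameters give

$$\begin{aligned}
B_{abc}&=\frac{\Gamma(\nu-c)\Gamma(a+c-\nu)\Gamma(b+c-\nu)\Gamma(w)}{\Gamma(\nu)\Gamma(a)\Gamma(b)\Gamma(w+c)\Gamma(1+\epsilon)^2},&
B^v_{abc}&=\frac{2(d-1)}{w-1}B_{abc},\\
F_{abc}&=\frac{\Gamma(\nu-b)\Gamma(\nu-c)\Gamma(b+c-\nu)\Gamma(w)}{\Gamma(\nu)\Gamma(a)\Gamma(b)\Gamma(c)\Gamma(1+\epsilon)^2},&
\hat F_{abc}&=-\frac{(\nu-b)(\nu-c)F_{abc}}{(b+c-1-\nu)(w-1)} .
\end{aligned}$$

Let $h$ be a bare integral and $\chi$ its one-loop counterterm graph. The subtracted integral is the finite part of $h\,e^{-2\epsilon L}+\chi\,e^{-\epsilon L}$. Its simple pole is the $1/\epsilon$ coefficient of $h+\chi$.

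The integrals $B_{211}$, $B^v_{311}$, $\hat F_{311}$, $\hat F_{221}$ and $F_{211}$ have an ultraviolet subdivergence. For these, $\chi$ is minus the pole of the $(k,q)$ loop, integrated over $p$.

In the remaining cases with $\chi\ne0$, the divergence comes from a light line of small momentum $k$. Then $\chi$ is $1/\epsilon$ times the coefficient of $1/k^4$. The heavy subgraph is kept in $d$ dimensions, while the polarization and angular factors of the light loop are taken at $d=4$.

**Table 3.** The integrals, with $r=1/[(1-\epsilon)(1+2\epsilon)]$ and $z=1+2\zeta\epsilon^2+O(\epsilon^3)$.

| | $h$ | $\chi$ | subtracted value | pole |
|---|---|---|---|---|
| $B_{211}$ | $\frac1{2\epsilon^2(1-\epsilon)}$ | $-\frac1{\epsilon^2}$ | $\frac12-L+\frac12L^2$ | $\frac12$ |
| $B_{112}$ | $-\frac r{2\epsilon^2}$ | $\frac1{\epsilon^2}$ | $-\frac32-L-\frac12L^2$ | $\frac12$ |
| $B^v_{311}$ | $\frac{r(3-2\epsilon)(1+\epsilon)}{2\epsilon^2}$ | $-\frac3{\epsilon^2}+\frac3{2\epsilon}$ | $3+\frac12L+\frac32L^2$ | $\frac12$ |
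| $B^v_{221}$ | $\frac{r(3-2\epsilon)}{\epsilon}$ | 0 | $-5-6L$ | 3 |
| $B^v_{212}$ | $-\frac{r(3-2\epsilon)}{2\epsilon^2}$ | $\frac3{\epsilon^2}$ | $-\frac{11}2-5L-\frac32L^2$ | $\frac52$ |
| $B^v_{113}$ | $\frac{r(3-2\epsilon)}{2\epsilon^2(3+2\epsilon)}$ | $-\frac1{\epsilon^2}$ | $\frac{47}{18}+\frac73L+\frac12L^2$ | $-\frac76$ |
| $\hat F_{311}$ | $\frac z{4\epsilon^2}$ | $-\frac1{2\epsilon^2}+\frac1{4\epsilon}$ | $\frac12\zeta-\frac14L+\frac14L^2$ | $\frac14$ |
| $\hat F_{131}$ | $\frac z{4\epsilon^2}$ | $-\frac1{\epsilon^2(2-\epsilon)}$ | $\frac12\zeta-\frac18+\frac14L+\frac14L^2$ | $-\frac14$ |
| $\hat F_{221}$ | $-\frac z{2\epsilon^2}$ | $\frac1{\epsilon^2}$ | $-\zeta-\frac12L^2$ | 0 |
| $\hat F_{122}$ | $-\frac z{2\epsilon(1-\epsilon)}$ | 0 | $-\frac12+L$ | $-\frac12$ |
| $F_{211}$ | $\frac z{2\epsilon^2(1-\epsilon)}$ | $-\frac1{\epsilon^2}$ | $\frac12+\zeta-L+\frac12L^2$ | $\frac12$ |
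| $F_{121}$ | $-\frac z{2\epsilon^2(1-\epsilon)}$ | $\frac1{\epsilon^2(1-\epsilon)}$ | $\frac12-\zeta-\frac12L^2$ | $\frac12$ |
| $E_1$ | eq. (3.5) | 0 | $\frac18+\frac12L$ | $-\frac14$ |
| $E_2$ | eq. (3.5) | $-\frac1{\epsilon^2}$ | $\frac{155}{72}+\frac{11}6L+\frac12L^2$ | $-\frac{11}{12}$ |
| $E_3$ | eq. (3.5) | $-\frac1{\epsilon^2(2-\epsilon)}$ | $\frac12\zeta-\frac3{16}+\frac12L+\frac14L^2$ | $-\frac38$ |
| $E_4$ | eq. (3.5) | $-\frac1{\epsilon^2(1-\epsilon)}$ | $\zeta-\frac38-\frac12L+\frac12L^2$ | $-\frac14$ |

## Appendix B. The Gauge Coupling Threshold

We evaluate the vacuum graphs in a constant field $F_{\mu\nu}$ along $T$ [20]. The coefficient of $\frac14F^2$ is $Z_B$. All integrals in the unsubtracted expressions below are bare.

The phase factors of the propagators cancel in each graph. With $\Pi=(p^2+1)^{-1}$, a scalar of charge $e$ then has the orientation-averaged propagator

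$$\Pi+e^2F^2\big(-\tfrac12\Pi^3+\tfrac2dp^2\Pi^4\big).$$

Its integral has the $F^2$ term $-e^2F^2/12$. This gives the one-loop and tadpole terms of eq. (3.7).

For a massless fermion, the $F^2$ term of the propagator averages to zero. The linear terms of the two fermion lines multiply $k\cdot q$ by $1-\frac12e_1e_2F^2(1-2/d)/k^2q^2$. A Yukawa sunset with coupling $Y$ thus contributes $|Y|^2$ times

$$\begin{aligned}
&8e_s^2\big[-\tfrac12\hat F_{311}+\tfrac2d(\hat F_{311}-\hat F_{411})\big]-4e_1e_2(1-\tfrac2d)\hat F_{122}\\
&\qquad=-e_s^2\big(\tfrac1{6\epsilon}+\tfrac1{12}\big)+e_1e_2\big(\tfrac1\epsilon+\tfrac12\big).
\end{aligned}$$

The counterterm is $-e_s^2/3\epsilon$. We obtain the last line of eq. (3.7), with pole $-\frac12|Y|^2(e_1^2+e_2^2)$. For the gaugino vertices, the same expression applies with $\sum|Y|^2e_s^2=2\,{\rm tr}\,T^2C$ and $\sum|Y|^2e_1e_2=-C_G{\rm tr}\,T^2$.

For vector exchange we use the background Feynman gauge, with propagator $(\pi^2+2ie_3F)^{-1}$. Lines 1 and 2 are now the scalars, and line 3 is the vector. Let $\pi_j$ and $\pi_j'$ be the covariant momenta at the two ends of line $j$. They sum to zero at each vertex, so

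$$(\pi_1-\pi_2)\cdot(\pi_1'-\pi_2')=2\pi_1\!\cdot\pi_1'+2\pi_2\!\cdot\pi_2'-\pi_3\!\cdot\pi_3' .$$

On a position-space propagator $\mathcal G(x)$ of mass $m$, the operator $\pi\cdot\pi'$ gives $\delta(x)-(m^2+e^2F^2x^2/2d)\mathcal G(x)$. The $\delta_{\mu\nu}$ part of the graph thereby reduces to $-4$ times a scalar sunset, minus a product of tadpoles, plus $(2e_1^2+2e_2^2-e_3^2)F^2E_1$.

Including the magnetic terms, the contribution to $Z_B$ is $-2\sum|T^A_{12}|^2[(e_1^2+e_2^2)I_1+e_3^2I_2]$, where

$$\begin{aligned}
I_1={}&2B_{311}-\tfrac8d(B_{311}-B_{411})-\tfrac1{12\epsilon(1-\epsilon)}+2E_1=-\tfrac1{4\epsilon}+\tfrac13,\\
I_2={}&(2-\tfrac8d)B_{113}-E_1-\tfrac4d(4B_{113}+B_{112})\\
&+\big[-B_{112}+\tfrac2d(3B_{112}-4B_{212}-B_{211})\big]=-\tfrac1{6\epsilon}+\tfrac{13}{36}.
\end{aligned}$$

The third term of $I_2$ is quadratic in the magnetic interaction. The square bracket is the linear term, contracted with the antisymmetric part of the vertices.

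The charge sums are $\sum|T^A_{12}|^2e_1^2={\rm tr}\,T^2C$ and $\sum|T^A_{12}|^2e_3^2=C_G{\rm tr}\,T^2$. The mass counterterm adds ${\rm tr}\,T^2C/\epsilon$. The subtracted result is

$$-{\rm tr}\,T^2\big[C(\tfrac43+3L)+C_G(\tfrac{13}{18}+\tfrac23L)\big],$$

with pole ${\rm tr}\,T^2(2C+\frac13C_G)$. Adding the gaugino graph gives eq. (3.7).

## Appendix C. Traces in the MSSM

Let $\mathbf u=H_u^\dagger\boldsymbol\tau H_u$ and $\mathbf w=H_d^\dagger\boldsymbol\tau H_d$, with $\boldsymbol\tau$ the Pauli matrices. Define

$$\begin{gathered}
a=|H_u|^2,\quad b=|H_d|^2,\quad \omega=\mathbf u\cdot\mathbf w,\quad \sigma=a+b,\quad \delta=a-b,\\
X_\pm=a^2+b^2\pm2\omega,\qquad U_\pm=a^2\pm\omega .
\end{gathered}$$

Since $|\Phi_1^\dagger\Phi_2|^2=\frac12(ab-\omega)$, a potential $c_1b^2+c_2a^2+c_3ab+c_4\omega$ has

$$\lambda_1=2c_1,\qquad\lambda_2=2c_2,\qquad\lambda_3=c_3+c_4,\qquad\lambda_4=-2c_4 .$$

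In particular, $\mathcal V_0=\frac18(GX_++P\delta^2)$ and $\mathcal D\equiv\partial_u\mathcal V_0=\frac14(GU_++Pa\delta)$.

With $\mathsf Y$ the hypercharge, the required matrices are

$$\begin{gathered}
D^AT^A=\tfrac14G(\mathbf u+\mathbf w)\!\cdot\!\boldsymbol\tau+\tfrac12P\mathsf Y\delta,\qquad R_Q=\tfrac12y(a-\mathbf u\!\cdot\!\boldsymbol\tau),\qquad R_U=ya,\\
V^{\alpha\beta}=\tfrac12G\sigma\delta^{\alpha\beta},\qquad V^{\alpha\mathsf Y}=\tfrac12gg'(\mathbf u-\mathbf w)^\alpha,\qquad V^{\mathsf{YY}}=\tfrac12P\sigma,\\
N^{AB}=V^{AB}-if^{ABC}D^C,\qquad K_{uu}=C_Ha+\tfrac14(P-G)\,\mathbf u\!\cdot\!\boldsymbol\tau .
\end{gathered}$$

The $\boldsymbol\tau$ term of $D^AT^A$ is absent for singlets. The derivatives of two bilinears $x=\phi^\dagger\mathsf A\phi$ and $x'=\phi^\dagger\mathsf B\phi$ contract according to

$$\begin{aligned}
x_rx'_r&=\phi^\dagger\{\mathsf A,\mathsf B\}\phi,\\
\mathcal V''_{rs}x_rx'_s&=\phi^\dagger\{t^C,\mathsf A\}\phi\;\phi^\dagger\{t^C,\mathsf B\}\phi+D^C\phi^\dagger(\mathsf At^C\mathsf B+\mathsf Bt^C\mathsf A)\phi .
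\end{aligned}$$

Three generations contain 12 doublets, of which 9 are colored. Summed over components, $\sum\mathsf Y^2=10$, of which $\frac{11}2$ is colored and 2 comes from doublets. Also $\sum\mathsf Y^4=\frac{95}{18}$, and the odd sums vanish. We abbreviate

$$\begin{aligned}
C_+&=C_Q+C_U=\tfrac83S+\tfrac34G+\tfrac{17}{36}P,\\
\Xi&=-\tfrac43S\mathcal D-\tfrac3{16}G^2U_++GP(\tfrac1{16}a\delta-\tfrac1{144}U_+)-\tfrac7{48}P^2a\delta,\\
\Theta&=\tfrac14(3G^2+P^2)a\sigma+\tfrac12GPU_-,\qquad \Lambda=\tfrac18G(P-G)U_++\tfrac12C_HPa\delta .
\end{aligned}$$

The traces of eq. (3.3) are then

$$\begin{aligned}
t_1&=\tfrac18G^2(12S+9G+P)X_++\tfrac14P^2(\tfrac{22}3S+\tfrac32G+\tfrac{95}{18}P)\delta^2+6y\Xi+t_7,\\
t_2&=t_1-\tfrac32G(G^2X_+-yGU_++y^2a^2),\\
t_3&=y\big[(\tfrac98G^2+\tfrac{17}{24}P^2)a\sigma-\tfrac14GPU_-\big],\\
t_4&=\tfrac12(9G^3+5P^3)\sigma^2+\tfrac12GP(3G+5P)X_-,\\
t_5&=t_3+15y^3a^2-t_{17}-y^2(\tfrac32GU_++Pa\delta)\\
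&\quad+y\big[\tfrac34G^2U_+-\tfrac14GP(U_++3a\delta)+\tfrac{17}{12}P^2a\delta\big],\\
t_6&=t_4+\tfrac34G^2(3P\delta^2-GX_+)+\tfrac54P^2(GX_++P\delta^2)-6y(\Theta+\Lambda)\\
&\quad+\tfrac32y^2\big[(6G+4P)a^2+GU_++3Pa\delta\big],\\
t_7&=3y^2C_+a^2,\qquad t_8=t_4+3G^3X_+,\\
t_9&=3y\Xi+t_7+\tfrac34yG^2U_+-\tfrac32y^2Ga^2,\\
t_{10}&=t_3+\tfrac32G^3X_+-\tfrac34yG^2U_+,\qquad t_{11}=t_3+\tfrac34yG^2U_+,\\
t_{12}&=y(\tfrac38G^2X_++\tfrac{17}{24}P^2\delta^2)-\tfrac12y^2(3GU_++7Pa\delta)+9y^3a^2,\\
t_{13}&=9y^3a^2,\qquad t_{14}=6y\Theta+3yG^2U_+,\qquad t_{15}=6y^3a^2-\tfrac12y^2Pa\delta,\\
t_{16}&=t_{17}-3y\Lambda,\qquad t_{17}=3y^2(2G+P)a^2,\\
t_{18}&=-\tfrac34y^2(G+P)a^2-\tfrac1{16}y\big[3G^2U_++GP(U_++3a\delta)\big]+\tfrac{17}{48}yP^2a\delta,\\
t_{19}&=-3y^2C_Ha^2,\qquad t_{20}=-\tfrac14t_{14}.
\end{aligned}$$

The traces of section 4 are

$$\begin{aligned}
{\rm tr}\,V^2&=\tfrac14(3G^2+P^2)\sigma^2+\tfrac12GPX_-,\\
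\mathcal F&=\tfrac32G^3\sigma^2,\qquad {\rm tr}\,C_GV^2=\mathcal F+\tfrac12G^2PX_-,\\
{\rm tr}\,V_rV_rV&=\tfrac14(3G^3+3G^2P+3GP^2+P^3)\sigma^2+\tfrac12GP(G+P)X_-,\\
\mathcal V''_{rs}{\rm tr}\,V_rV_s&=\tfrac18G(9G^2-2GP+7P^2)X_++\tfrac38P(7G^2+2GP+P^2)\delta^2,\\
(V^2)^{AB}{\rm tr}_FT^AT^B&=\tfrac14(27G^3+11P^3)\sigma^2+\tfrac14GP(9G+11P)X_-,\\
{\rm tr}_F\mathcal R^2&=2\,{\rm tr}\,V^2+G^2X_++6y^2a^2,\\
f_1-f_2&=\tfrac18G(5G^2+2GP+P^2)(a^2+b^2)+\tfrac18G(7G^2-6GP-5P^2)\omega\\
&\quad+\tfrac18(3G^3+12G^2P+3GP^2+2P^3)ab+\tfrac32Gy^2a^2,\\
f_3&=-\mathcal F+\tfrac12G^2PX_-+y(GPU_--\tfrac13P^2a\sigma).
\end{aligned}$$

Eq. (4.6) gives

$$p_d=-\tfrac1{64}(G^2+6GP+P^2),\qquad p_u=p_d-y(S+\tfrac{27}{32}G+\tfrac{35}{96}P).$$

The two-loop conversion of eq. (4.7) is therefore

$$\begin{aligned}
\mathcal V_{\rm conv}={}&\big(-\tfrac{11}{128}G^3+\tfrac{313}{384}G^2P+\tfrac{251}{128}GP^2+\tfrac{189}{128}P^3\big)(a^2+b^2)\\
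&+\big(-\tfrac18G^3+\tfrac{11}{64}G^2P-\tfrac3{32}GP^2+\tfrac{179}{64}P^3\big)ab\\
&-\big(\tfrac3{64}G^3+\tfrac{155}{96}G^2P+\tfrac{187}{64}GP^2\big)\omega-\tfrac32y^2(2G+P)a^2\\
&+y\big[\tfrac13P^2a\sigma-GPU_-+(2S+\tfrac{27}{16}G+\tfrac{35}{48}P)\mathcal D\big].
\end{aligned}$$
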